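\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
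\newcommand{\Per}{\operatorname{Per}}

\begin{document}
\title[Lipschitz-free subspaces of $L_1$ and random trees]{Lipschitz-free subspaces of $L_1$\\ and random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz-free space, doubling metric space, hyperbolic $n$-space, embedding into $L_1$, stochastic embedding, Wasserstein distance}
\subjclass[2020]{46B03, 46B85 (primary), and 30L05, 51F30, 68R12 (secondary)}

\begin{abstract}
We characterise the infinite doubling metric spaces $M$ whose Lipschitz-free space $\F(M)$ embeds isomorphically into $L_1$. Such an embedding exists if and only if the finite subsets of $M$ embed into random trees with uniformly bounded distortion, and in this case $\F(M)$ is isomorphic to $\ell_1$ or to $L_1$. The result is quantitative: an embedding of distortion $D$ yields random trees of distortion $O(D^2\log 2D)$, where the implied constant depends only on the doubling constant. As a consequence, $\ell_1$ and $L_1$ are the only infinite-dimensional subspaces of $L_1$, up to isomorphism, that are free spaces over subsets of Euclidean or hyperbolic $n$-space.
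\end{abstract}
\maketitle

\section{Introduction}
Every pointed metric space $M$ embeds isometrically into a Banach space $\F(M)$, its Lipschitz-free space, in such a way that base point preserving Lipschitz maps from $M$ to Banach spaces extend uniquely to linear operators of the same norm. The dual of $\F(M)$ is the space $\Lip_0(M)$ of Lipschitz functions vanishing at the base point, and the distance induced by $\F(M)$ on probability measures is the Wasserstein distance $W_1$. We refer to \cite{GK,Weaver} for the general theory.

The simplest infinite-dimensional free spaces are $\F(\N)=\ell_1$ and $\F(\R)=L_1$. Deciding which free spaces embed into $L_1$ is a central problem of the subject, see the introduction to \cite{Gartland}. It also arises in theoretical computer science, as the problem of embedding the earth mover distance into $\ell_1$. Its isometric version was solved by A.~Godard \cite{Godard}: the answer is that $M$ has to be a subset of an $\R$-tree. The isomorphic version admits many more examples, such as snowflakes of compact doubling spaces \cite[Theorem~8.49]{Weaver} and quasiconformal trees \cite{FG}. The hyperbolic space $\H^n$ provides further ones. C.~Bargetz, F.~Luggin and T.~Russo \cite{BLR} used tilings to split $\F(\H^n)$, for $n=2,3,4$, into the local part $\F(\R^n)$ and the free space over a net, and C.~Gartland \cite{Gartland} proved in all dimensions that the free space over the net is isomorphic to $\ell_1$.

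There is one general method for producing embeddings into $L_1$. It goes back to M.~Charikar \cite{Charikar}, see also \cite{BMSZ,Gartland}, and consists in approximating the metric by a random tree metric that dominates it. For a finite metric space $M$, let $\tau(M)$ be the least distortion of such an approximation and let $c_1(\F(M))$ be the least distortion of a linear embedding of $\F(M)$ into an $L_1$-space. Then $c_1(\F(M))\leq\tau(M)$.

The known obstructions, in contrast, rely on special structure. A.~Naor and G.~Schechtman \cite{NS}, building on work of S.V.~Kislyakov \cite{Kislyakov}, treated the plane and planar grids, while S.~Khot and A.~Naor \cite{KN} treated Hamming cubes. Graphs with suitable isoperimetric and spectral properties, among them the diamond graphs, are covered by \cite{BGS}, and sharp bounds for grids and for certain recursively defined graphs were obtained by C.~Gartland and M.~Ostrovskii \cite{GO}. Recently, T.~Kania and J.~K\k{a}kol \cite{KK} excluded all spaces that contain a bi-Lipschitz copy of the product of a Cantor space with a closed subset of $\R$ of positive measure. These results leave open whether a free space can embed into $L_1$ for a reason unrelated to trees.
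\smallskip

In this paper we show that for doubling metric spaces, and so for arbitrary subsets of $\R^n$, it cannot. More precisely, in Theorem~\ref{thm:finite} we prove that every finite $\lambda$-doubling space $M$ satisfies
\[
D\leq \tau(M)\leq C(\lambda)\,D^2\log(2D),\qquad\text{where } D=c_1(\F(M)).
\]
For an infinite doubling space $M$ this gives the characterisation (Theorem~\ref{thm:main})
\[
\F(M)\text{ embeds into }L_1\iff \sup_{A\subset M\text{ finite}}\tau(A)<\infty\iff \F(M)\simeq\ell_1\text{ or }\F(M)\simeq L_1.
\]
Thus the mere existence of an embedding into $L_1$ determines $\F(M)$ up to two possibilities. What is new here is the passage from an embedding to trees; the passage from trees to an isomorphism is essentially \cite[Theorem~A]{Gartland}. Although $\H^n$ is not doubling, separating its local from its macroscopic geometry shows that the first and the last condition are equivalent for its infinite subsets as well (Corollary~\ref{cor:hyperbolic}). We do not settle the problem for arbitrary metric spaces.

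Let us describe the argument. By the minimax principle of \cite{AKPW}, we may fix weights on the pairs of points of $M$ and look for a single tree with small weighted distortion. We view the weights as capacities of a network. Cutting $M$ along minimum cuts at all locations and scales produces a tree, but it is too wasteful: on a segment one pays at every scale, although nothing needs to be cut. We therefore group the locations by the \emph{capacity} of their minimum cut rather than by their scale, and prove a dichotomy within each group. Some locations carry Lipschitz functions with disjointly supported gradients, and their cost can be estimated by means of the embedding into $L_1$. Near all the others we find bi-Lipschitz copies of subsets of $\R$, which we build into the tree without cutting them.

Several ingredients have precedents. Testing an embedding on the perimeters of sets follows \cite{Kislyakov,NS,BGS}, and the use of measures with random signs, to which a set contributes mainly at the level matching its perimeter, is close to \cite{GO}. The Cauchy--Schwarz step in Proposition~\ref{prop:paid} is the one from L.~Dor's lemma on $\ell_1$-sequences in $L_1$ \cite{Dor}. The geometric part is in the spirit of the stopping time constructions in \cite{Jones,DS} and of the moats in \cite{GW}. No result of these papers is needed in the proof of Theorem~\ref{thm:finite}.

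The paper is organised as follows. Section~\ref{sec:preliminaries} fixes the notation and translates embeddings into families of cuts. Section~\ref{sec:cuts} contains the estimate obtained from the embedding, and Section~\ref{sec:lines} the geometric dichotomy. In Section~\ref{sec:trees} we construct the trees and deduce the main results.

\section{Preliminary material}\label{sec:preliminaries}
All Banach spaces are real and all balls are closed. For a pointed metric space $(M,d)$, the space $\F(M)$ is the closed linear span of the evaluations $\delta_x$ in $\Lip_0(M)^*$. If $A\subset M$, then $\F(A)$ is isometric to a subspace of $\F(M)$. When $M$ is finite, we identify $\F(M)$ with the space of signed measures $\mu$ of total mass zero, with the norm
\[
\|\mu\|=\sup\{\langle\mu,f\rangle\colon \Lip(f)\leq1\}.
\]
By an \emph{$L_1$-space} we mean the space $L_1(\nu)$ for an arbitrary measure $\nu$, and $L_1=L_1[0,1]$. We shall use the following result \cite[Theorem~2.2]{Gartland}: if $M$ is infinite and separable and $\F(M)$ is isomorphic to a complemented subspace of an $L_1$-space, then $\F(M)\simeq\ell_1$ when the completion of $M$ is purely $1$-unrectifiable, and $\F(M)\simeq L_1$ otherwise.
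\smallskip

The space $M$ is \emph{$\lambda$-doubling} if each ball is covered by $\lambda$ balls of half its radius. Its subsets are then $\lambda^2$-doubling. For $K\geq1$, a ball of radius $Kr$ can be partitioned into at most $\lambda(2K)^{\log_2\lambda}$ sets of diameter at most $r$. In particular, it contains at most that many points with mutual distances greater than $r$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $\lambda$.

A \emph{tree over} a finite metric space $M$ is a finite tree $T$ whose vertices are labelled by points of $M$, together with a choice, for each $x\in M$, of a vertex with label $x$. We identify $x$ with this vertex. The length of an edge is the distance between the labels of its endpoints, and $d_T$ denotes the resulting path distance. Note that $d_T\geq d$ on $M$. We let $\tau(M)$ be the infimum of all $C$ for which there is a finitely supported random tree $T$ over $M$ with
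\[
\E\, d_T(x,y)\leq C\,d(x,y)\qquad(x,y\in M).
\]
By \cite{Gupta}, allowing arbitrary tree metrics that dominate $d$ changes $\tau(M)$ by at most an absolute factor.
\smallskip

A set $S\subset M$ \emph{separates} $x$ and $y$ if it contains exactly one of them. The following consequence of the layer cake formula is standard.

\begin{lemma}\label{lem:cuts}
Let $M$ be finite and suppose that $\F(M)$ embeds linearly into an $L_1$-space with distortion $D$. Then there are numbers $w_S\geq0$, for $S\subset M$, such that
\begin{equation}\label{eq:cuts}
\|\mu\|\leq\sum_S w_S|\mu(S)|\qquad\text{and}\qquad \sum_{S\text{ separates }x,y}w_S\leq D\,d(x,y)
\end{equation}
for all $\mu\in\F(M)$ and $x,y\in M$.
\end{lemma}

\begin{proof}
Let $\Phi\colon\F(M)\to L_1(\nu)$ satisfy $\|\mu\|\leq\|\Phi\mu\|\leq D\|\mu\|$; we may assume that $\nu$ is $\sigma$-finite. Put $S(\omega,s)=\{x\in M\colon(\Phi\delta_x)(\omega)>s\}$. For $S\neq\emptyset,M$ let $w_S$ be the measure of $\{(\omega,s)\colon S(\omega,s)=S\}$ with respect to $d\nu\,ds$, and let $w_\emptyset=w_M=0$. The first inequality follows from $(\Phi\mu)(\omega)=\int_\R\mu(S(\omega,s))\,ds$. The sum in the second one equals $\|\Phi(\delta_x-\delta_y)\|$.
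\end{proof}

\section{Cuts and capacities}\label{sec:cuts}
From now until the end of Section~\ref{ssec:tree} we fix a finite $\lambda$-doubling space $M$ with at least two points, and numbers $D\geq1$ and $w_S$ satisfying \eqref{eq:cuts}. We also fix a \emph{weight}, that is, a non-negative function $c$ on the unordered pairs of distinct points of $M$, and set
\[
\|c\|\coloneqq\sum_{\{x,y\}}c(x,y)\,d(x,y),\qquad \Per(S)\coloneqq\sum_{x\in S,\ y\notin S}c(x,y).
\]
The second inequality in \eqref{eq:cuts} gives
\begin{equation}\label{eq:budget}
\sum_S w_S\Per(S)\leq D\|c\|.
\end{equation}
We denote by $\Per_r(S)$ the part of $\Per(S)$ that comes from pairs with $d(x,y)\leq r$.

After rescaling, all non-zero distances in $M$ are greater than $2$. Let $R>\diam M$ be a power of two. For each \emph{scale} $r\in\{1,2,4,\dots,R\}$ choose a maximal subset $X_r\subset M$ with mutual distances greater than $r$. Then $X_1=M$, the set $X_R$ is a singleton, and every point of $M$ is within distance $r$ of $X_r$.

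\begin{definition}
A \emph{site} is a pair $q=(z_q,r_q)$, where $r_q$ is a scale and $z_q\in X_{r_q}$. Its \emph{capacity} is
\[
\kappa_q\coloneqq\min\{\Per_{r_q}(S)\colon B(z_q,r_q)\subset S\subset B(z_q,2r_q)\},
\]
and we fix a set $S_q$ attaining the minimum. If $\kappa_q>0$, the \emph{level} of $q$ is the number $t_q\in\{2^k\colon k\in\mathbb Z\}$ with $t_q\leq\kappa_q<2t_q$.
\end{definition}

Sites of scale $1$ or $R$ have capacity zero. If $\kappa_q>0$, the max-flow min-cut theorem provides a flow of value $\kappa_q$ from $B(z_q,r_q)$ to $M\setminus B(z_q,2r_q)$ which respects the capacities $c$ and only uses pairs at distance at most $r_q$. Decompose this flow into simple paths, stop them when they first leave $B(z_q,2r_q)$, and pick one with probability proportional to the flow it carries. Its endpoints are random points
\[
a_q\in B(z_q,r_q),\qquad b_q\in B(z_q,3r_q)\setminus B(z_q,2r_q).
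\]
Let $p_q(S)$ be the probability that $S$ separates $a_q$ and $b_q$. A path whose endpoints are separated by $S$ has a step that is separated by $S$, and $d(a_q,b_q)\leq4r_q$. Hence
\begin{equation}\label{eq:pq}
p_q(S)\leq\min\Big\{1,\frac{\Per(S)}{t_q}\Big\}\qquad\text{and}\qquad\sum_Sw_S\,p_q(S)\leq4Dr_q.
\end{equation}
We first show that sets whose perimeter is far below the level of $q$ contribute little to the last sum.

\begin{lemma}\label{lem:small}
There is $\eta\in(0,1)$, depending only on $\lambda$ and $D$, such that $\log(1/\eta)\lesssim\log(2D)$ and every site $q$ of positive capacity satisfies
\[
\sum_{\Per(S)\leq\eta t_q}w_S\,p_q(S)\leq \frac{r_q}{4}.
\]
\end{lemma}

\begin{proof}
Put $\e=1/(32D)$, $N=\lambda(6/\e)^{\log_2\lambda}$ and $\eta=\e/(2N^2)$. Partition $B(z_q,3r_q)$ into at most $N$ sets of diameter at most $\e r_q$. Recording the sets that contain $a_q$ and $b_q$ splits the probability space into at most $N^2$ events. Those of probability less than $2\eta$ have total probability at most $\e$, so by \eqref{eq:cuts} they contribute at most $4\e Dr_q$ to the sum.

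Now condition on one of the other events, and let $(a,b)$ and $(a',b')$ be independent copies of $(a_q,b_q)$ under this conditioning. If $\Per(S)\leq\eta t_q$, then $p_q(S)\leq\eta$, so the probability $\pi(S)$ that $S$ separates $a$ and $b$ is at most $1/2$. A set that separates $a,b$ but not $a',b'$ has to separate $a,a'$ or $b,b'$. Therefore
\[
\tfrac12\pi(S)\leq\pi(S)(1-\pi(S))\leq\mathbb P(S\text{ separates }a,a')+\mathbb P(S\text{ separates }b,b').
\]
As $d(a,a')$ and $d(b,b')$ are at most $\e r_q$, it follows from \eqref{eq:cuts} that the sum of $w_S\pi(S)$ over these sets $S$ is at most $4\e Dr_q$. Averaging over the events and adding the first contribution, we obtain the bound $8\e Dr_q=r_q/4$.
\end{proof}

\begin{definition}
A family $\A$ of sites is \emph{independent} if there are functions $f_q\colon M\to\R$, for $q\in\A$, such that $f_q=0$ on $B(z_q,r_q)$, $f_q=r_q/2$ outside $B(z_q,2r_q)$, and
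\[
\sum_{q\in\A}|f_q(x)-f_q(y)|\leq d(x,y)\qquad(x,y\in M).
\]
\end{definition}

The next estimate is all that we shall need from the embedding. It is important that no relation between the families at different levels is assumed.

\begin{proposition}\label{prop:paid}
For each level $t$, let $\A_t$ be an independent family of sites of level $t$. Then
\[
\sum_t t\sum_{q\in\A_t}r_q\lesssim D^2\log(2D)\,\|c\|.
\]
\end{proposition}

\begin{proof}
Fix $t$ and write $A=\sum_{q\in\A_t}r_q$. Put $\mu_q=\E(\delta_{b_q}-\delta_{a_q})$, so that $\langle\mu_q,f_q\rangle=r_q/2$ and $|\mu_q(S)|\leq p_q(S)$. Let $(\e_q)_{q\in\A_t}$ be independent random signs. The function $\sum\e_qf_q$ is $1$-Lipschitz, and so \eqref{eq:cuts} yields
\[
\frac A2=\E\Big\langle\sum_q\e_q\mu_q,\sum_q\e_qf_q\Big\rangle\leq\E\Big\|\sum_q\e_q\mu_q\Big\|\leq\sum_Sw_S\Big(\sum_qp_q(S)^2\Big)^{1/2}.
\]
By Lemma~\ref{lem:small}, the sets with $\Per(S)\leq\eta t$ contribute at most $A/4$. For the other sets we use $\sum_qp_q(S)^2\leq\max_qp_q(S)\sum_qp_q(S)$, the Cauchy--Schwarz inequality and \eqref{eq:pq}, and get
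\[
\frac A4\leq(4DA)^{1/2}\Big(\sum_{\Per(S)>\eta t}w_S\min\Big\{1,\frac{\Per(S)}t\Big\}\Big)^{1/2}.
\]
This gives
\[
tA\leq64D\sum_{\Per(S)>\eta t}w_S\min\{t,\Per(S)\}.
\]
For a fixed $S$, the sum of $\min\{t,\Per(S)\}$ over the powers of two $t<\Per(S)/\eta$ is at most $(3+\log_2(1/\eta))\Per(S)$. It remains to sum over $t$ and to apply \eqref{eq:budget}.
\end{proof}

\section{Independent sites and lines}\label{sec:lines}
In this section we extract an independent subfamily from an arbitrary family of sites. The model obstruction to independence is a segment, where the small sites line up and leave no room for the gradients belonging to the large ones. We show that, up to a constant factor, this is the only obstruction. Neither the weight nor the embedding plays a role here.

\begin{definition}
A non-empty set $\Gamma\subset M$ is a \emph{line} if there is a function $s\colon\Gamma\to\R$, called a \emph{parameter}, with $d(u,v)\leq|s(u)-s(v)|\leq69\,d(u,v)$ for all $u,v\in\Gamma$.
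\end{definition}

\begin{proposition}\label{prop:lines}
Every family $\mathcal S$ of sites has subfamilies $\A\subset\B\subset\mathcal S$ such that $\A$ is independent, $\sum_{p\in\B}r_p\leq2\sum_{p\in\A}r_p$, and the following holds. For each $q\in\mathcal S$ there is $\mathcal L_q\subset\B$ such that
\[
\sum_{p\in\mathcal L_q}r_p\geq\frac{r_q}{32}
\]
and $\Gamma_q\coloneqq\{z_p\colon p\in\mathcal L_q\}$ is a line contained in $B(z_q,6r_q)$.
\end{proposition}

\begin{proof}
Embed $M$ isometrically into a finite-dimensional normed space $E$. In this proof balls are taken in $E$, paths are polygonal, and $B_p\coloneqq B(z_p,4r_p)$.

We go through $\mathcal S$ in order of non-decreasing scale and put some of the sites into $\B$. At each moment some of the sites in $\B$ are \emph{active}, and their balls $B_p$ will cover the union $\Omega$ of the balls of all sites put into $\B$ so far. Initially all these families are empty. When we reach $q=(z,r)$, let $\mathcal N$ be the family of active sites $p$ such that $B_p$ meets $B(z,2r)$. We apply the first of the following cases that occurs.
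\smallskip

\emph{Case 1: some $p\in\mathcal N$ has $r_p\geq r/2$.} We put $\mathcal L_q=\{p\}$. Since $r_p\leq r$, we have $d(z_p,z)\leq6r$.

In the remaining cases each $p\in\mathcal N$ has $r_p\leq r/4$, so that $z_p\in B(z,3r)$ and $B_p\subset B_q$.
\smallskip

\emph{Case 2: $\sum_{p\in\mathcal N}r_p\geq2r$.} We put $q$ into $\B$, make it active, deactivate all sites of $\mathcal N$, and let $\mathcal L_q=\{q\}$.
\smallskip

\emph{Case 3: every path in $B(z,2r)$ from $B(z,r)$ to the boundary of $B(z,2r)$ has length at least $r/2$ outside $\Omega$.} We proceed as in Case 2, and we also put $q$ into $\A$. With $\Omega$ as it was before this step, let $\rho(x)$ be the infimum of the length outside $\Omega$ of the paths from $B(z,r)$ to $x\in E$, and define $f_q=\min\{\rho,r/2\}$. This function is $1$-Lipschitz, vanishes on $B(z,r)$ and equals $r/2$ outside $B(z,2r)$. As balls are convex, it is constant on $B_p$ for every $p$ that entered $\B$ before $q$.
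\smallskip

\emph{Case 4: none of the above.} Then there is a path in $B(z,2r)$ whose endpoints $x,y$ satisfy $\|x-y\|\geq r$ and whose length outside $\bigcup_{p\in\mathcal N}B_p$ is less than $r/2$. Regard $x$ and $y$ as balls of radius zero. By a \emph{chain} we mean a sequence that starts with $x$, continues with the balls $B_p$ of some distinct sites $p\in\mathcal N$, and ends with $y$. Its \emph{length} $\ell$ is the sum of the distances between consecutive centres, and its \emph{gap} $\gamma$ is the sum of the distances between consecutive balls. Thus
\begin{equation}\label{eq:chain}
r\leq\ell\leq\gamma+8\sum_{p\text{ in the chain}}r_p.
\end{equation}
Follow the path, and whenever it meets a ball $B_p$, $p\in\mathcal N$, that has not been recorded, record this ball and skip to the last point of the path in it. This produces a chain with $\gamma<r/2$. Since Case 2 does not occur, it has $\ell<17r$, and hence $\ell+68\gamma<51r$.

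Choose a chain that minimises $\ell+68\gamma$, and let $\mathcal L_q$ consist of its sites. Its gap is at most $51r/68=3r/4$, so $\sum_{p\in\mathcal L_q}r_p\geq r/32$ by \eqref{eq:chain}. The portion of this chain between two centres $u$ and $v$ has length at most $69\,d(u,v)$, for otherwise replacing it with a single step would decrease $\ell+68\gamma$. Hence $\Gamma_q$ is a line, with the length along the chain as a parameter.
\smallskip

This completes the construction. The sum of the scales of the active sites grows by at most $r_q$ in Case 3, drops by at least $r_q$ in Case 2, and does not change otherwise. Since it is non-negative at the end, $\sum_{\B\setminus\A}r_p\leq\sum_\A r_p$.

It remains to check that $\A$ is independent. If $q$ entered $\A$ before $q'$, then $f_q$ is constant outside $B(z_q,2r_q)$, while $f_{q'}$ is constant on the neighbourhood $B_q$ of this ball. So at each point of $E$ at most one of the functions $f_q$ fails to be locally constant. Integrating their derivatives along the segment from $x$ to $y$, we find $\sum_{q\in\A}|f_q(x)-f_q(y)|\leq\|x-y\|$ for all $x,y\in E$.
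\end{proof}

\section{Construction of the trees and proof of the main result}\label{sec:trees}
We now build a tree adapted to the weight $c$. In Section~\ref{ssec:selection} we select a sparse family of the lines $\Gamma_q$. In Section~\ref{ssec:singular} we let each site follow one of them and estimate the capacity of the sites at which this line changes. In Section~\ref{ssec:tree} we obtain the tree by cutting at these sites only. The main results are then deduced in Section~\ref{ssec:end}.

\subsection{Selection of the lines}\label{ssec:selection}
For each $t$, apply Proposition~\ref{prop:lines} to the family of all sites of level $t$. We obtain families $\A_t\subset\B_t$ and, for every site $q$ of positive capacity, a family $\mathcal L_q$ and a line $\Gamma_q$.

List the sites of positive capacity by non-increasing level and, within a level, by non-increasing scale. Going through this list, we \emph{retain} $q$ unless some previously retained site $g$ satisfies $r_g\geq r_q$ and $\dist(z_q,\Gamma_g)\leq7r_q$. Let $\G$ be the family of retained sites, ordered as in the list. Since $\Gamma_q\subset B(z_q,6r_q)$, it has the following properties.
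\begin{enumerate}[label=(G\arabic*),ref=G\arabic*]
\item\label{G1} For each site $q$ of positive capacity there is $g\in\G$ with $t_g\geq t_q$, $r_g\geq r_q$ and $\dist(z_q,\Gamma_g)\leq7r_q$.
\item\label{G2} If $h$ precedes $g$ in $\G$ and $r_h\geq r_g$, then $\dist(\Gamma_g,\Gamma_h)>r_g$. In particular, distinct $g,h\in\G$ of the same level satisfy $\dist(\Gamma_g,\Gamma_h)>\min\{r_g,r_h\}$.
\end{enumerate}
By \eqref{G2}, the families $\mathcal L_g\subset\B_t$ belonging to the retained sites of level $t$ are pairwise disjoint. The sum of the scales of these sites is therefore at most $32\sum_{\B_t}r_p\leq64\sum_{\A_t}r_p$, and Proposition~\ref{prop:paid} gives
\begin{equation}\label{eq:G}
\sum_{g\in\G}t_gr_g\lesssim D^2\log(2D)\,\|c\|.
\end{equation}

\subsection{Singular sites}\label{ssec:singular}
Let $q$ be any site, possibly of capacity zero. We say that $g\in\G$ is \emph{available} to $q$ if $r_g\geq r_q$ and $\dist(z_q,\Gamma_g)\leq10r_q$. The first available element of $\G$, if there is one, is the \emph{guide} of $q$ and is denoted by $g(q)$. A \emph{parent} of $q$ is a site $q'$ with $r_{q'}=2r_q$ and $d(z_q,z_{q'})\leq5r_q$.

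\begin{definition}
A site $q$ is \emph{regular} if $1<r_q<R$ and if $q$ and all its parents have one and the same guide. All other sites, including those without a guide, are \emph{singular}.
\end{definition}

\begin{lemma}\label{lem:singular}
We have $\displaystyle\sum_{q\text{ singular}}\kappa_qr_q\lesssim\sum_{g\in\G}t_gr_g$.
\end{lemma}

\begin{proof}
We claim that each singular site $q$ of positive capacity satisfies one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item There is $h\in\G$ with $t_h\geq t_q$, $r_q\leq r_h\leq32r_q$ and $\dist(z_q,\Gamma_h)\leq10r_q$.
\item There are $g,h\in\G$ with $t_q\leq t_g\leq t_h$, $2r_q\leq r_h<r_g$, and
\[
\dist(z_q,\Gamma_g)\leq7r_q,\qquad10r_q<\dist(z_q,\Gamma_h)\leq25r_q.
\]
\end{enumerate}
Indeed, take $g$ from \eqref{G1}. It is available to $q$, so $g(q)$ exists and equals or precedes $g$. If $r_{g(q)}=r_q$, then (a) holds with $g(q)$. Otherwise $g(q)$ is available to every parent of $q$. Since $q$ is singular and $1<r_q<R$, some parent of $q$ then has a guide $h$ that strictly precedes $g(q)$. We have $r_h\geq2r_q$ and $\dist(z_q,\Gamma_h)\leq25r_q$. As $h$ is not available to $q$, this distance exceeds $10r_q$. If $r_h<r_g$, we have reached (b). If $r_h\geq r_g$, then \eqref{G2} gives $r_g<\dist(\Gamma_g,\Gamma_h)\leq32r_q$, and (a) holds with $g$. This proves the claim.

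Fix $h\in\G$. A site satisfying (a) with this $h$ has its scale in $[r_h/32,r_h]$ and its centre in $B(z_h,16r_h)$. The number of such sites is $\lesssim1$, and each has $\kappa_qr_q\leq2t_hr_h$.

For (b), fix $g$ as well, and let $s$ be a parameter of $\Gamma_g$. For each site $q$ satisfying (b) with this pair, choose $v_q\in\Gamma_g$ with $d(z_q,v_q)\leq7r_q$. Then
\begin{equation}\label{eq:whitney}
3r_q<\dist(v_q,\Gamma_h)\leq32r_q\qquad\text{and}\qquad v_q\in B(z_h,22r_h).
\end{equation}
Hence the intervals $I_q=[s(v_q)-r_q,s(v_q)+r_q]$ all lie in one interval of length $\lesssim r_h$. Suppose that $I_q$ meets $I_p$ and $r_q\leq r_p$. Then $d(v_q,v_p)\leq2r_p$, which implies $d(z_q,z_p)\leq16r_p$ and, by \eqref{eq:whitney}, $32r_q>r_p$. For a given $p$ there are $\lesssim1$ such sites $q$. Applying this to the longest interval through a given point, we see that each point lies in $\lesssim1$ of the intervals. Consequently $\sum r_q\lesssim r_h$, and the sites belonging to the pair $g,h$ contribute $\lesssim t_gr_h$.

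Finally, fix $h$ and a level $t\leq t_h$. The sites $g$ of level $t$ that occur with $h$ in (b) have lines which meet $B(z_h,22r_h)$ and which, by \eqref{G2}, are more than $r_h$ apart. So there are $\lesssim1$ of them. The total contribution of $h$ through (b) is thus $\lesssim\sum_{t\leq t_h}tr_h\leq2t_hr_h$.
\end{proof}

\subsection{The tree}\label{ssec:tree}
The next lemma shows that regular sites cost nothing.

\begin{lemma}\label{lem:tree}
There is a tree $T$ over $M$ such that
\[
\sum_{\{x,y\}}c(x,y)\,d_T(x,y)\lesssim\|c\|+\sum_{q\text{ singular}}\kappa_qr_q.
\]
\end{lemma}

\begin{proof}
Order the singular sites by non-increasing scale. Given $x\in M$, take at each scale the first singular site $q$ of that scale with $x\in S_q$, if there is one. We call the resulting sequence the \emph{itinerary} of $x$. It starts with the unique site of scale $R$ and ends with $(x,1)$.

For a singular site $q$, put $\Lambda_q=\Gamma_{g(q)}\cap B(z_q,10r_q)$ if $q$ has a guide, and $\Lambda_q=\{z_q\}$ otherwise. In both cases $\Lambda_q$ is a line. We claim that
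\begin{equation}\label{eq:attach}
\dist(z_p,\Lambda_q)\leq26r_p
\end{equation}
whenever $p$ immediately follows $q$ in the itinerary of some point $x$. Note that $d(z_p,z_q)\leq2r_p+2r_q\leq3r_q$, which settles the case $r_p=r_q/2$. Suppose that $r_p\leq r_q/4$. For each scale $r$ with $r_p<r<r_q$ choose a site $q_r$ of scale $r$ whose centre is within distance $r$ of $x$. Then $x\in S_{q_r}$, and since the itinerary skips this scale, $q_r$ is regular. In the sequence $q,q_{r_q/2},\dots,q_{2r_p}$ each site is a parent of the next one. So all of them have the same guide $g(q)$, and the last one shows that $\dist(x,\Gamma_{g(q)})\leq22r_p$. Thus $\Gamma_{g(q)}$ has a point within distance $24r_p$ of $z_p$. This point is within distance $9r_q$ of $z_q$, and \eqref{eq:attach} follows.

For each non-empty initial segment $u$ of an itinerary, create a vertex with label $z_q$, where $q$ is the last site of $u$. The vertex chosen for $x\in M$ is its full itinerary. If $u$ is not a full itinerary, add a path of new vertices labelled by the points of $\Lambda_q$ in the order of the parameter, and join $u$ to one of them. Join each initial segment that extends $u$ by one site $p$ to a vertex of this path whose label is nearest to $z_p$. This defines a tree $T$ over $M$.

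Along each of the added paths, $d_T$ is at most $69$ times the distance between the labels. By \eqref{eq:attach}, the distance in $T$ from $u$ to any of its extensions by one site is $\lesssim r_q$. Scales decrease geometrically along an itinerary, so the same bound holds for the distance from $u$ to any full itinerary extending it.

Now let $x\neq y$, and let $q_x\neq q_y$ be the sites that follow the longest common initial segment of their itineraries. The two corresponding vertices are attached to the same path, at points within distance $28r_{q_x}$ of $x$ and $28r_{q_y}$ of $y$ respectively. Assuming that $q_x$ precedes $q_y$, we obtain
\[
d_T(x,y)\lesssim d(x,y)+r_{q_x}.
\]
Moreover, $x\in S_{q_x}$ and $y\notin S_{q_x}$, since otherwise the itinerary of $y$ would continue with $q_x$ or with an earlier site. Hence either $r_{q_x}<d(x,y)$, or the pair $\{x,y\}$ is counted in $\kappa_{q_x}=\Per_{r_{q_x}}(S_{q_x})$. Multiplying by $c(x,y)$ and summing over all pairs finishes the proof.
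\end{proof}

\subsection{Conclusion of the proof and consequences}\label{ssec:end}
We begin with the quantitative form of our result.

\begin{theorem}\label{thm:finite}
For each $\lambda$ there is a constant $C(\lambda)$ with the following property. If $M$ is a finite $\lambda$-doubling metric space with at least two points and $\F(M)$ embeds linearly into an $L_1$-space with distortion $D$, then
\[
\tau(M)\leq C(\lambda)\,D^2\log(2D).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cuts}, \ref{lem:singular} and \ref{lem:tree} and by \eqref{eq:G}, there is $K\lesssim D^2\log(2D)$ such that for every weight $c$ some tree $T$ over $M$ satisfies $\sum c\,d_T\leq K\sum c\,d$. Let $\mathcal C$ be the convex set of all functions on pairs that dominate a convex combination of the functions $d_T$. If $Kd$ were not in the closure of $\mathcal C$, there would be a function $c$ on pairs with $\inf_{\rho\in\mathcal C}\sum c\,\rho>K\sum c\,d$. As $\mathcal C$ is stable under adding non-negative functions, $c$ would be a weight, which is impossible. So $Kd\in\overline{\mathcal C}$, and $\tau(M)\leq K$.
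\end{proof}

To pass to infinite spaces we need a variant of \cite[Theorem~A]{Gartland} whose hypothesis only involves finite subsets.

\begin{lemma}\label{lem:limit}
Let $M$ be a metric space whose balls are totally bounded, and assume that $\tau(A)<K$ for every finite $A\subset M$. Then there are a measure $\nu$ and operators $U\colon\F(M)\to L_1(\nu)$ and $V\colon L_1(\nu)\to\F(M)$ with $\|U\|\leq K$, $\|V\|\leq1$ and $VU=\mathrm{Id}$.
\end{lemma}

\begin{proof}
Let $a_0,a_1,\dots$ be a dense sequence of distinct points, where $a_0$ is the base point. Take a random tree $T$ over $\{a_0,\dots,a_m\}$ with $\E\,d_T\leq Kd$. For $1\leq k\leq m$, its $k$-th \emph{branch} is the path from the subtree spanned by $a_0,\dots,a_{k-1}$ to $a_k$. Let $\sigma_k\colon[0,\infty)\to\F(M)$ run at unit speed along the polygon whose vertices are the evaluations at the labels of this branch, and then stay at $\delta_{a_k}$. The path from $a_0$ to $a_j$ uses an initial portion of the $k$-th branch. Call its length $h_{jk}$, so that $h_{jk}=0$ for $k>j$. Then
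\begin{equation}\label{eq:branches}
\delta_{a_j}=\sum_{k\leq j}\big(\sigma_k(h_{jk})-\sigma_k(0)\big),\qquad\E\sum_k|h_{ik}-h_{jk}|\leq K\,d(a_i,a_j)
\end{equation}
for $i,j\leq m$, because the last sum equals $d_T(a_i,a_j)$. Variables with an index greater than $m$ are set to zero.

If $M$ is infinite, we let $m\to\infty$. We have $h_{jk}\leq h_{kk}$ and $\E\,h_{kk}\leq Kd(a_0,a_k)$. When $k\leq m$ and $h_{kk}\leq L$, the $1$-Lipschitz curve $\sigma_k$ takes values in the closed convex hull of $\{\delta_x\colon x\in B(a_k,L)\}$, which is compact. By the Arzel\`a--Ascoli theorem, the laws of $((h_{jk}),(\sigma_k))$ are tight in the product topology, where curves carry the topology of locally uniform convergence. Take a weak limit of a subsequence of these laws. The identities in \eqref{eq:branches} are closed conditions and the expectations are lower semicontinuous. So we obtain random numbers $h_{jk}$ and random $1$-Lipschitz curves $\sigma_k$, on a probability space $\Omega$, which satisfy \eqref{eq:branches} for all $i,j$.

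Let $\nu$ be the product measure on $\Omega\times\N\times[0,\infty)$ and let $U\delta_{a_j}$ be the indicator function of $\{(\omega,k,s)\colon s\leq h_{jk}(\omega)\}$. By \eqref{eq:branches} this defines an operator of norm at most $K$. Each curve $\sigma_k$ induces a contraction $L_1[0,\infty)\to\F(M)$ that sends the indicator function of $[0,h]$ to $\sigma_k(h)-\sigma_k(0)$, and this contraction depends on $\omega$ in a strongly measurable way. Summing over $k$ and integrating over $\Omega$ gives a contraction $V$, and $VU=\mathrm{Id}$ by \eqref{eq:branches}.
\end{proof}

\begin{theorem}\label{thm:main}
For an infinite doubling metric space $M$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\F(M)$ is isomorphic to a subspace of $L_1$.
\item The space of finitely supported probability measures on $M$, with the distance $W_1$, admits a bi-Lipschitz embedding into $L_1$.
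\item $\Lip_0(M)$ is isomorphic to $\ell_\infty$.
\item $\F(M)$ is isomorphic to $\ell_1$ or to $L_1$.
\item $\sup\{\tau(A)\colon A\subset M\text{ finite}\}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $L_\infty\simeq\ell_\infty$, condition (iv) implies (i), (ii) and (iii). Each of these implies that $c_1(\F(A))$ is bounded over the finite sets $A\subset M$. This is clear for (i), and for (iii) it holds because $\F(M)$ embeds into $\Lip_0(M)^*$ and $\ell_\infty^*$ is an $L_1$-space. For (ii) we argue as in \cite{NS}. The probability measures on $A$ contain a translate of a ball of $\F(A)$. The weak$^*$ derivative of the embedding at a suitable point of this ball is a linear embedding of $\F(A)$ into the $L_1$-space $L_1^{**}$ whose distortion is no larger, see \cite[Chapter~7]{BL}.

The subsets of $M$ are uniformly doubling, so Theorem~\ref{thm:finite} now gives (v). Finally, (v) and Lemma~\ref{lem:limit} show that $\F(M)$ is isomorphic to a complemented subspace of an $L_1$-space, and (iv) follows from the result recalled in Section~\ref{sec:preliminaries}.
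\end{proof}

\begin{corollary}\label{cor:hyperbolic}
Let $M$ be an infinite subset of $\R^n$, $\mathbb S^n$ or $\H^n$ such that $\F(M)$ embeds isomorphically into $L_1$. Then $\F(M)\simeq\ell_1$ if $\overline M$ is purely $1$-unrectifiable, and $\F(M)\simeq L_1$ otherwise.
\end{corollary}

\begin{proof}
By the result recalled in Section~\ref{sec:preliminaries}, it suffices to show that $\F(M)$ is isomorphic to a complemented subspace of an $L_1$-space. For $\R^n$ and $\mathbb S^n$ this follows from Theorem~\ref{thm:main}. Let $M\subset\H^n$ and let $N$ be a maximal $1$-separated subset of $M$. The space $\H^n$ has finite Nagata dimension \cite{LS}. Hence, by \cite[Lemma~6.2]{Gartland}, there is $\rho>0$ such that $\F(M)$ is isomorphic to a complemented subspace of
\[
\F(N)\oplus\Big(\bigoplus_{a\in N}\F(M\cap B(a,\rho))\Big)_{\ell_1}.
\]
As $N$ is a uniformly discrete subset of $\H^n$, the space $\F(N)$ is finite-dimensional or isomorphic to $\ell_1$ \cite[Theorem~C and Section~6]{Gartland}. The balls of radius $\rho$ in $\H^n$ are mutually isometric and bi-Lipschitz equivalent to a Euclidean ball, so the sets $M\cap B(a,\rho)$ are uniformly doubling. Their free spaces are subspaces of $\F(M)$ and thus embed into $L_1$ with uniformly bounded distortion. By Theorem~\ref{thm:finite} and Lemma~\ref{lem:limit}, they are uniformly isomorphic to uniformly complemented subspaces of $L_1$-spaces. This property passes to their $\ell_1$-sum.
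\end{proof}

\begin{remark}
Theorem~\ref{thm:finite} turns every lower bound for random trees into a lower bound for the earth mover distance: each finite $\lambda$-doubling space with at least two points satisfies
\[
c_1(\F(M))\gtrsim\sqrt{\frac{\tau(M)}{\log(2\tau(M))}}.
\]
For the $m\times m$ grid, where $\tau$ is of order $\log m$, this is the bound of \cite{NS} up to a factor $\sqrt{\log\log m}$, and it is weaker than the sharp bound of \cite{GO}. We do not know whether $\tau(M)\lesssim c_1(\F(M))$ holds for all finite $\lambda$-doubling spaces.
\end{remark}

\begin{remark}
The doubling condition enters the proof of Theorem~\ref{thm:finite} only through Lemmas~\ref{lem:small} and~\ref{lem:singular}. We do not know whether $\tau(M)$ is bounded by a function of $c_1(\F(M))$ alone.
\end{remark}

\end{document}
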